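\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On the syzygies of nodal hypersurfaces]
{On the syzygies of nodal hypersurfaces and the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J70, 13D02; Secondary 13A35, 14B05}

\keywords{nodal hypersurfaces, syzygies, independent conditions, Cartier operator}

\begin{abstract}
We give an elementary proof of Dimca's sharp lower bound for the degrees of the Jacobian syzygies of a nodal hypersurface. An explicit formula modulo a large prime produces polynomials of low degree which separate the nodes, and the bound follows by a Cayley--Bacharach argument. The proof works in all dimensions at once, and uses neither Hodge theory nor vanishing theorems.
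\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $f$ be a form of degree $d$ in the graded ring $S=\C[x_0,\dots,x_n]=\bigoplus_r S_r$, with partial derivatives $f_0,\dots,f_n$. Write $K^*(f)=(\Omega^*,df\wedge)$ for their Koszul complex, where $\Omega^*$ is the algebra of polynomial differential forms, graded by $|x_j|=|dx_j|=1$. Then $H^n(K^*(f))_{n+r}$ is the space of syzygies
\begin{equation} \label{syz}
a_0f_0+a_1f_1+\dots+a_nf_n=0, \qquad a_j\in S_r,
\end{equation}
divided by the subspace of Koszul syzygies, that is, of the $S$-linear combinations of the relations $f_j\cdot f_i-f_i\cdot f_j=0$.

A {\it node} of the hypersurface $D:f=0$ in $\PP^n$ is a singular point at which a local equation has nondegenerate Hessian, and $D$ is {\it nodal} if it has no other singular points. Below, $[\,\cdot\,]$ denotes the integer part. The aim of this note is to give a short proof of the following result.

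\begin{thm} \label{thmA}
If $D:f=0$ is a nodal hypersurface of degree $d>2$ in $\PP^n$, then
$$H^n(K^*(f))_m=0 \quad\text{for all } m<\frac{nd}{2}.$$
For $n=2n_1+1$, this is the range $m\le (n_1+1)d-\left[\frac d2\right]-1$.
\end{thm}

For $n$ even this is due to Dimca and Sticlaru \cite{DSt1}, who also obtained a weaker bound for $n$ odd. The odd case is the main theorem of Dimca's paper \cite[Theorem 1.2]{D2}. It is proved there by comparing the Hodge and pole order filtrations on the cohomology of the Milnor fiber, and by computing equivariant Hodge numbers. Dimca and Saito \cite[Theorem 9]{DS2} found a second proof, which covers all isolated weighted homogeneous singularities, a generality that we do not reach. Their deduction is shorter. It relies on Saito's comparison of the two filtrations, coming from mixed Hodge modules, on Thom--Sebastiani theorems, and on the study of the pole order spectral sequence in \cite{DS1}.

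In \cite{DSt1} and \cite{D2}, information on the position of the nodes is derived from the bound on the syzygies. We go in the opposite direction, and first prove the following.

\begin{thm} \label{thmB}
Let $D:f=0$ be any hypersurface of degree $d\ge 2$ in $\PP^n$, and let $\NN$ be the set of its nodes. Then $\NN$ imposes independent conditions on the forms of degree
$$k=\left[\frac{n(d-2)}{2}\right].$$
In other words, for each $b\in\NN$ some form in $S_k$ vanishes on $\NN\setminus\{b\}$ and not at $b$.
\end{thm}

For nodal $D$ the two theorems are known to be equivalent, see \cite[Theorem 1.5]{DSt2} and \cite{D1}. For $n=3$ we have $k=d+\left[\frac d2\right]-3$, which is Dimca's improvement \cite[Corollary 1.3]{D2} of Severi's bound $2d-5$ from \cite{Sev}. Related bounds, valid for arbitrary isolated singular points, were obtained by Musta\c t\u a and Popa from a vanishing theorem for Hodge ideals \cite[Corollary H]{MP}.

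The proof of Theorem \ref{thmB} consists in writing down the required polynomials modulo a large prime $p$. Let $h$ be an affine equation of $D$, with coefficients specialized to the $p$-adic integers $\Z_p$. We set
$$\Delta=\frac{h^p-h(x_1^p,\dots,x_n^p)}{p}, \qquad W=\Delta^eh^s, \quad\text{where } \frac{n(p-1)}{2}=ep+s,\ \ 0\le s<p.$$
If $\kappa$ is the Cartier operator, the map $g\mapsto\kappa(gW)$ multiplies the value of $g$ at each node by a nonzero constant, and it sends every polynomial of degree $<p/2$ to one of degree $\le k$. It remains to apply this map to Lagrange interpolation polynomials. The only property of a node that enters is the exact power of $p$ dividing one multinomial coefficient. Apart from the Nullstellensatz and the lemmas of Hensel and Bertini, the one result we quote in the proofs is Macaulay's theorem on the socle of a complete intersection.

The tools themselves are not new. The idea that a lifting of Frobenius modulo $p^2$ can replace Hodge theory is due to Deligne and Illusie \cite{DI}. Up to sign, $\Delta$ is the value at $h$ of a $p$-derivation in the sense of Joyal \cite{J} and Buium \cite{Bu}. It is used together with $\kappa$ in the Fedder type criterion of Kawakami, Takamatsu and Yoshikawa \cite{KTY}. The passage from the nodes to the syzygies is the Cayley--Bacharach argument, compare \cite{EGH} and \cite{D1}. We use no result of these papers in the proofs, and we have not found the formula $\kappa(gW)$, or its application to nodes, in the literature.

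\section{Reduction modulo $p$ and the Cartier operator} \label{sec2}

We begin with two standard facts. The first is a weak form of the embedding theorem of Cassels \cite{Ca}.

\begin{lem} \label{lemZp}
Let $\Lambda\subset\C$ be a finitely generated subring. For infinitely many primes $p$ there is a ring homomorphism $\Lambda\to\Z_p$.
\end{lem}

\proof
By the Nullstellensatz, the quotient of $\Lambda\otimes\Q$ by a maximal ideal is a number field $\Q(\theta)$. Take $\theta$ integral, with minimal polynomial $\varphi\in\Z[T]$. The image of $\Lambda$ lies in $\Z[\theta,1/N]$ for some nonzero multiple $N$ of the discriminant of $\varphi$. Like any nonconstant integer polynomial, $\varphi$ has a root modulo infinitely many primes $p$: if $\varphi(0)\neq0$, consider the prime factors of $\varphi(j!\,\varphi(0))/\varphi(0)\equiv1 \pmod{j!}$ for large $j$. When $p\nmid N$ such a root is simple, so it lifts to $\Z_p$ by Hensel's lemma. This gives a homomorphism $\Z[\theta,1/N]\to\Z_p$.
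\endproof

In this section and the next, $x=(x_1,\dots,x_n)$. The {\it Cartier operator} is the $\F_p$-linear map $\kappa:\F_p[x]\to\F_p[x]$ given on monomials by
$$\kappa(x^\alpha)=\begin{cases} x^\beta & \text{if } \alpha_i=p\beta_i+p-1 \text{ for all } i,\\ 0 & \text{if there is no such } \beta,\end{cases}$$
see \cite[Section 1.3]{BK}. Directly from the definition,
\begin{equation} \label{degree}
\deg\kappa(G)\le\frac{\deg G-n(p-1)}{p}.
\end{equation}
For a point $b\in\F_p^n$ we put
$$I_b=(x_1^p-b_1,\dots,x_n^p-b_n)\subset\F_p[x], \qquad \pi_b=\prod_{i=1}^n(x_i-b_i)^{p-1}.$$
Note that $x_i^p-b_i=(x_i-b_i)^p$ in $\F_p[x]$.

\begin{lem} \label{lemC}
If $W\in\F_p[x]$ satisfies $W\equiv c\,\pi_b \pmod{I_b}$ with $c\in\F_p$, then
$$\kappa(gW)(b)=c\,g(b) \quad\text{for all } g\in\F_p[x].$$
\end{lem}

\proof
As $(x_i-b_i)\pi_b\in I_b$, we have $gW\equiv c\,g(b)\,\pi_b\pmod{I_b}$. The definition of $\kappa$ gives $\kappa\bigl((x_i^p-b_i)G\bigr)=(x_i-b_i)\kappa(G)$ for every $G$, so the polynomials in $\kappa(I_b)$ vanish at $b$. Finally $\kappa(\pi_b)=1$, because $\kappa$ kills all the monomials of $\pi_b$ except $(x_1\cdots x_n)^{p-1}$.
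\endproof

\section{A congruence at the nodes and the proof of Theorem \ref{thmB}} \label{sec3}

Let $p>n$ be an odd prime, and define integers $M,e,s$ by
$$M=\frac{n(p-1)}{2}=ep+s,\qquad 0\le s<p.$$
Since $M<p^2$, the exact power of $p$ dividing $M!$ is $p^e$. Let $h\in\Z_p[x]$ have degree at most $d$. By Fermat's little theorem, the polynomials
\begin{equation} \label{defW}
\Delta=\frac{h^p-h(x_1^p,\dots,x_n^p)}{p} \qquad\text{and}\qquad W=\Delta^eh^s
\end{equation}
have coefficients in $\Z_p$. Moreover $\deg\Delta\le pd$, hence $\deg W\le dM$. A bar will denote reduction modulo $p$.

\begin{prop} \label{propW}
Let $b\in\Z_p^n$. Assume that there are coordinates $u=T(x-b)$, with $T\in GL_n(\Z_p)$, in which
\begin{equation} \label{node}
h=u_1^2+\dots+u_n^2+(\text{terms of degree}\ge3 \text{ in } u).
\end{equation}
Then $\overline W\equiv c\,\pi_{\bar b}\pmod{I_{\bar b}}$ for some nonzero $c\in\F_p$.
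\end{prop}

\proof
We compute $h^M$ in two ways in the ring
$$R=\Z_p[x]/(u_1^p,\dots,u_n^p),$$
which is a free $\Z_p$-module on the monomials $u^\alpha$ with all $\alpha_i<p$. Modulo $p$ we have $u_i^p\equiv\sum_jT_{ij}(x_j^p-b_j)$, and $T$ is invertible. Therefore
$$R/pR=\F_p[x]/I_{\bar b}, \qquad\text{and in particular}\qquad x_i^p-b_i\in pR \text{ for all } i.$$

By \eqref{node}, $h$ belongs to the ideal $(x_1-b_1,\dots,x_n-b_n)^2$. Substituting $x_i^p$ for $x_i$, we see that $h(x_1^p,\dots,x_n^p)\in p^2R$. Thus $h^p=p(\Delta+p\rho)$ for some $\rho\in R$, and
\begin{equation} \label{first}
h^M=p^e(\Delta+p\rho)^eh^s\equiv p^eW \pmod{p^{e+1}R}.
\end{equation}

On the other hand, the only monomial in $u$ of degree $\ge 2M=n(p-1)$ which is nonzero in $R$ is $(u_1\cdots u_n)^{p-1}$. So \eqref{node} and the multinomial theorem give, in $R$,
\begin{equation} \label{second}
h^M=(u_1^2+\dots+u_n^2)^M=\frac{M!}{\left(\frac{p-1}{2}\right)!^{\;n}}\,(u_1\cdots u_n)^{p-1}.
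\end{equation}
The coefficient here is $p^e$ times a unit of $\Z_p$. As $R$ has no $p$-torsion, we may cancel $p^e$ between \eqref{first} and \eqref{second}. We find that, in $R/pR$, the element $W$ is a nonzero multiple of $(u_1\cdots u_n)^{p-1}$. This is a nonzero form of degree $n(p-1)$ in the variables $t_i=x_i-\bar b_i$ of the ring $R/pR=\F_p[t]/(t_1^p,\dots,t_n^p)$. The forms of that degree are spanned by $(t_1\cdots t_n)^{p-1}=\pi_{\bar b}$, and the claim follows.
\endproof

\begin{proof}[Proof of Theorem \ref{thmB}]
Nodes are isolated points of the singular locus, so $\NN$ is finite. Choose the coordinates so that $\NN$ lies in the chart $\C^n=\{x_0=1\}$, and set $h=f(1,x)$. We have to show that the matrix
$$E=\bigl(b^\beta\bigr)_{b\in\NN,\ |\beta|\le k}$$
of the values at the nodes of the monomials of degree at most $k$ has rank $|\NN|$.

For each $b\in\NN$ choose a matrix $T_b\in GL_n(\C)$ such that \eqref{node} holds with $u=T_b(x-b)$. Choose also a polynomial $g_b\in\C[x]$, of any degree, equal to $1$ at $b$ and to $0$ at the other nodes. Let $\Lambda\subset\C$ be the ring generated by the coordinates of the nodes, the entries of all $T_b$ and $T_b^{-1}$, and the coefficients of $h$ and of all $g_b$. By Lemma \ref{lemZp} there is a homomorphism $\Lambda\to\Z_p$, where $p$ is an odd prime with
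$$p>n \qquad\text{and}\qquad p>2\deg g_b \ \text{ for all } b\in\NN.$$
Apply it to all the data, keeping the same notation. The identities \eqref{node} and the values of the $g_b$ at the nodes are preserved, and $T_b\in GL_n(\Z_p)$. With $W$ as in \eqref{defW}, put
$$P_b=\kappa\bigl(\overline{g_bW}\bigr)\in\F_p[x].$$
By Proposition \ref{propW} and Lemma \ref{lemC}, for $b,b'\in\NN$ we have $P_b(\bar b')\ne0$ if and only if $b'=b$. By \eqref{degree},
$$\deg P_b\le\frac{\deg g_b+dM-n(p-1)}{p}=\frac{\deg g_b}{p}+\frac{p-1}{p}\cdot\frac{n(d-2)}{2}<\frac{1+n(d-2)}{2},$$
which means that $\deg P_b\le k$. Hence the image of $E$ under $\Lambda\to\Z_p\to\F_p$ has rank $|\NN|$. So some minor of $E$ of size $|\NN|$ has nonzero image in $\F_p$, and is therefore a nonzero complex number.
\end{proof}

\section{Proof of Theorem \ref{thmA} and some examples} \label{sec4}

We use the following theorem of Macaulay, see for instance \cite{EGH}. {\it If $n$ forms of degree $d-1$ in $\C[x_1,\dots,x_n]$ have no common nontrivial zero, then in the quotient by these forms every nonzero homogeneous element annihilated by $x_1,\dots,x_n$ has degree $n(d-2)$.}

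\begin{proof}[Proof of Theorem \ref{thmA}]
By Bertini's theorem we may assume that the hyperplane $x_0=0$ avoids the nodes and is transversal to $D$. Then $f_1,\dots,f_n,x_0$ have no common zero in $\PP^n$, so they form a regular sequence. In particular $x_0$ is not a zero divisor in
$$B=S/(f_1,\dots,f_n),$$
and Macaulay's theorem applies to $B/x_0B$. Let $h=f(1,x_1,\dots,x_n)$ and
$$A=B/(x_0-1)B=\C[x_1,\dots,x_n]/(\partial_1h,\dots,\partial_nh).$$
Since $x_0$ is not a zero divisor, each homogeneous component of $B$ injects into $A$. The algebra $A$ is finite dimensional, and is the product of its local rings $A_z$ at the critical points $z$ of $h$. If $h(z)\ne0$, then $h$ is a unit in $A_z$. If $h(z)=0$, then $z$ is a node and $A_z=\C$.

Consider a syzygy \eqref{syz} with $m=n+r<nd/2$, that is, with $r<n(d-2)/2$. We claim that $a_0=0$ in $B$. Euler's formula shows that $f_0=d\cdot h$ in $A$, so $a_0h=0$ in $A$. Hence $a_0$ vanishes in $A_z$ whenever $z$ is not a node. If the claim fails, it follows that $a_0(b)\ne0$ for some node $b=(1:b_1:\dots:b_n)$.

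By Theorem \ref{thmB}, some $P\in S_k$ vanishes at all the nodes except $b$, and not at $b$. The image of $G=a_0P$ in $A$ is then nonzero in the factor $A_b=\C$ and zero in all the other factors. Consequently, in $B$,
$$G\neq0 \qquad\text{and}\qquad (x_i-b_ix_0)G=0 \ \text{ for } i=1,\dots,n.$$
Write $G=x_0^jG'$ with $G'\in B$ homogeneous and not divisible by $x_0$. Then also $(x_i-b_ix_0)G'=0$, so the class of $G'$ in $B/x_0B$ is nonzero and is annihilated by $x_1,\dots,x_n$. But $\deg G'\le r+k<n(d-2)$. This contradicts Macaulay's theorem and proves the claim.

Thus $a_0\in(f_1,\dots,f_n)$, and after subtracting a Koszul syzygy we may assume that $a_0=0$. What is left is a syzygy of the regular sequence $f_1,\dots,f_n$, and every such syzygy is Koszul. Hence $H^n(K^*(f))_m=0$.
\end{proof}

The bounds are known to be sharp, see \cite{DSt1} and \cite{D2}. Familiar examples show this for all $n\geq2$ and $d>2$.

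\begin{ex} \label{ex1}
Let $n_1=\left[\frac n2\right]$, and take
$$f=x_1g_1+\dots+x_{n_1}g_{n_1} \quad (n \text{ even}), \qquad f=x_1g_1+\dots+x_{n_1}g_{n_1}+\ell q^2 \quad (n\text{ odd}),$$
where $g_i$, $q$, $\ell$ are general forms of degrees $d-1$, $\left[\frac d2\right]$, $d-2\left[\frac d2\right]$. By Bertini's theorem, the singular points of $D$ are the common zeros of the forms $x_i,g_i$ for $1\le i\le n_1$, together with $q$ if $n$ is odd. These $n$ hypersurfaces meet transversally, away from $\ell=0$, so $D$ is nodal. Their degrees add up to $\left[\frac{nd}2\right]$. By the Cayley--Bacharach theorem \cite{EGH}, the nodes fail to impose independent conditions in degree $\left[\frac{nd}2\right]-n-1=k-1$. According to \cite[Theorem 1.5]{DSt2}, the defect of the nodes in degree $j$ equals $\dim H^n(K^*(f))_{nd-n-1-j}$ for $0\le j\le nd-2n-1$. So $H^n(K^*(f))_m\ne0$ for $m=nd-\left[\frac{nd}2\right]$, the first integer not covered by Theorem \ref{thmA}.
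\end{ex}

\begin{rk} \label{rk31}
For a nodal quintic surface in $\PP^3$ we have $k=4$ and $\dim S_4=35$. The four partial derivatives of $f$ are quartics vanishing at the nodes, and they are linearly independent since $D$ is not a cone. So Theorem \ref{thmB} gives $|\NN|\le31$, and Sections \ref{sec2} and \ref{sec3} contain an elementary proof of this theorem of Beauville \cite{Be}.
\end{rk}

\end{document}
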